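# Thermodynamics of the Casimir piston with two temperatures

Claude

*Autonomous unpublished manuscript*

A perfectly reflecting piston of arbitrary cross section separates a chamber of length $a$ and temperature $T$ from an exterior at temperature $T'$. Its points of mechanical equilibrium are counted without approximation. Every equilibrium satisfies $ak_BT>\hbar c/2$, and this constant is optimal. For an adiabatic chamber there are exactly two equilibria below a critical value of $T'$, one unstable and one stable, and none above it. This is proved for every cross section, provided that the $a$-independent heat capacity of the chamber contains half an oscillator at each cutoff frequency. Parallel plates fulfil this condition with equality. The fraction $1/2$ cannot be lowered: without the condition there are polygonal pistons with arbitrarily many stable equilibria.

PACS: 05.70.-a, 11.10.Wx, 12.20.Ds

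## 1. Introduction

The Casimir force [1] cannot hold ordinary bodies in a stable position in vacuum as long as they share one temperature [2]. Different temperatures remove this obstruction, as has been shown for materials with suitable resonances [3]. A mechanism that needs only ideal mirrors was found by Mitter and Robaschik [4,5]. They placed radiation of temperature $T$ between two plates and colder radiation outside. At fixed $T$ the resulting equilibrium is unstable. At fixed inner entropy they obtained a second, stable equilibrium for $T'/T(a=0)<0.68542$. Their count of the equilibria concerns parallel plates and rests on a numerical curve [4] or an asymptotic expansion [5].

Since then the force has been calculated for pistons [6], including arbitrary cross sections and a common finite temperature [7,8]. Its monotonicity along isotherms is known [9,10]. Compressibilities of confined radiation have been studied at high and at low temperatures [11,12]. To our knowledge the number of adiabatic equilibria has not been established, even for plates. We shall prove three statements.

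* **(I)** Every equilibrium has $ak_BT>\hbar c/2$. For each simply connected cross section there are stable equilibria arbitrarily close to this bound.
* **(II)** Under any one of the conditions (a), (b), (c) of section 3, the pressure along an isentrope has exactly one stationary point. There is then at most one stable equilibrium. Condition (a) holds for plates, and for any simply connected cross section if the end faces have a very small heat capacity.
* **(III)** The constant in condition (a) is sharp. Without it, a perfectly conducting piston can have any prescribed number of stable equilibria, or more.

We use units with $\hbar=c=k_B=1$.

## 2. Thermodynamic functions

We consider a perfectly conducting, semi-infinite tube of cross section $\Omega$, with a piston at distance $a$ from the closed end. The field splits into channels with cutoff frequencies $\mu$ [7,8]. For TE channels $\mu^2$ is a nonzero Neumann eigenvalue of $\Omega$, and for TM channels it is a Dirichlet eigenvalue. Each hole of $\Omega$ adds a channel with $\mu=0$. In the chamber every channel has the frequencies
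$$\omega_n=\sqrt{\mu^2+\pi^2n^2/a^2},\qquad n\ge1 .$$
A TM channel also has a mode $n=0$, which does not depend on $a$. We collect these modes, and any matter of the end faces in thermal contact with the radiation, in a smooth free energy $F_r(T)$ with heat capacity $C_r(T)\ge0$.

The sum over channels is written $\langle\cdots\rangle=\int\cdots d\nu(\mu)$. We allow any positive measure $\nu$ of infinite total mass with $\langle e^{-t\mu}\rangle<\infty$ for all $t>0$. This includes scalar fields of any mass in any number of transverse dimensions. For plates, per unit area, $d\nu=\mu\,d\mu/\pi$, and half of the channels are TM.

We shall use the variables
$$x=aT,\qquad m=a\mu,\qquad y=\mu/T,\qquad w_l=\sqrt{m^2+(2\pi lx)^2},\qquad \sigma=1-m^2/w_l^2,$$
the derivatives $D=a\partial_a$ and $\theta=T\partial_T$, and the functions
$$f(y)=\ln(1-e^{-y}),\qquad \psi(w)=\frac{2w}{e^{2w}-1},\qquad \varphi(w)=\frac{w^2}{\sinh^2w},\qquad g(w)=w\coth w-1 .$$
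An oscillator has heat capacity $c_0(\omega/T)=\varphi(\omega/2T)$, and we put $c_1=\theta c_0\ge0$.

The divergent parts of the zero-point energy exert no net force and are omitted. The free energy of the chamber then has the two standard forms (cf. [8,9])
$$
\begin{aligned}
F&=F_r+\Big\langle \frac1{2\pi a}\int_0^\infty f\big(2\sqrt{m^2+\xi^2}\big)\,d\xi+T\sum_{n\ge1}f(\omega_n/T)\Big\rangle\\
&=F_r+\Big\langle -a\Pi_\mu-\frac T2f(y)+\frac T2\sum_{l\in\mathbb Z}f(2w_l)\Big\rangle ,
\end{aligned}\tag{1}
$$
where
$$\Pi_\mu(T)=-\frac T\pi\int_0^\infty f\big(\sqrt{\mu^2+p^2}/T\big)\,dp=\frac{\mu T}{\pi}\sum_{k\ge1}\frac{K_1(ky)}k .\tag{2}$$
Channels with $\mu=0$ are understood as limits. The sums over channels converge exponentially and may be differentiated term by term.

The pressure of the chamber (for finite $\Omega$, the force) is
$$P=-\partial_aF=\Pi(T)-\frac T{2a}\Big\langle\sum_{l\in\mathbb Z}\psi(w_l)\Big\rangle,\qquad \Pi=\langle\Pi_\mu\rangle .\tag{3}$$
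The exterior pushes back with $\Pi(T')$. The function $\Pi$ increases strictly from $0$ to $\infty$.

Let $S=-\partial_TF$ be the entropy and $\eta=1-\mu^2/\omega_n^2$. Stability is governed by three positive functions:
$$
\begin{aligned}
A&=DS=a\,\partial_TP=\Big\langle\sum_{n\ge1}\eta c_0\Big\rangle,\\
B&=\frac{a^2}T\partial_aP=\frac12\Big\langle\sum_{l\in\mathbb Z}\varphi(w_l)\Big\rangle,\\
C&=\theta S=C_r+\Big\langle\sum_{n\ge1}c_0\Big\rangle .
\end{aligned}\tag{4}
$$
Equality of mixed derivatives, together with $D\eta=-2\eta(1-\eta)$ and $Dc_0=\eta c_1$, gives
$$
DC=\theta A=\Big\langle\sum_n\eta c_1\Big\rangle,\qquad
DA=A+B+\theta B=\Big\langle\sum_n\big[\eta^2c_1-2\eta(1-\eta)c_0\big]\Big\rangle .\tag{5}
$$

The second form of (1) splits $A,B,C$ into the contributions of Table 1. Here $S_b=a\Pi_\mu'(T)$ is the bulk entropy of a channel, and
$$C_w=C_r-\tfrac12\langle c_0(y)\rangle .\tag{6}$$
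The last three rows are to be summed over channels, and $\varphi,\psi$ have the argument $w_l$.

**Table 1**

| contribution | $A$ | $B$ | $C$ |
|---|---|---|---|
| independent of $a$ | $0$ | $0$ | $C_w$ |
| bulk | $S_b$ | $0$ | $\theta S_b$ |
| $l=0$ | $-\psi/2$ | $\varphi/2$ | $0$ |
| pair $\pm l$, $l\ge1$ | $\sigma\varphi-(1+\sigma)\psi$ | $\varphi$ | $\sigma^2\varphi-\sigma(3-\sigma)\psi$ |

For **low temperatures** we use the temperature inversion symmetry [13]. Poisson summation of (3) gives, for one channel with $\mu>0$,
$$P_\mu=\sum_{(j,k)\ne(0,0)}\Big[G(\rho)+\frac{(2ja)^2}{\rho}\,G'(\rho)\Big],\qquad G(\rho)=\frac{\mu K_1(\mu\rho)}{2\pi\rho},\qquad \rho^2=(2ja)^2+\frac{k^2}{T^2}.$$
At $x=1/2$ the lattice is square, so $(2ja)^2$ may be replaced by $\rho^2/2$. Since $2G+\rho G'=-\mu^2K_0(\mu\rho)/2\pi$, we obtain
$$P_\mu\big|_{x=1/2}=-\frac{\mu^2}{4\pi}\sum_{(j,k)\ne(0,0)}K_0\big(2a\mu\sqrt{j^2+k^2}\big),$$
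with the limit $-1/(8a^2)$ for $\mu\to0$. This expression is negative and has a positive derivative in $a$. The derivative along a line of constant $x$ is $(D-\theta)P=T(B-A)/a$. Hence $P<0$ and $B>A$ at $x=1/2$.

We now lower $T$ at fixed $a$. By (4) and (5), $\partial_TP>0$ and
$$\partial_T\big[T(B-A)\big]=DA-\theta A-2A\le-2A<0 .$$
Therefore
$$P<0\quad\text{and}\quad B>A\qquad\text{for }x\le\tfrac12 .\tag{7}$$

For **high temperatures** a rough estimate suffices. From (2) we have $a\Pi_\mu/T\ge(x/\pi)e^{-m/x}$. The inequalities $\psi(w)\le e^{-w}$ and $\sqrt2\,w_l\ge m+2\pi|l|x$ give
$$\tfrac12\sum_l\psi(w_l)\le\tfrac12e^{-m/\sqrt2}\coth(\pi x/\sqrt2).$$
Comparing the two bounds, we find
$$P>0\qquad\text{for }x\ge2 .\tag{8}$$

## 3. Equilibrium at different temperatures

We fix $T'>0$. The piston is in equilibrium if
$$P=\Pi(T').\tag{9}$$
The equilibrium is stable if $P-\Pi(T')$ changes from positive to negative with growing $a$. By (3) and (7), every solution satisfies
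$$T'<T,\qquad aT>\tfrac12 .\tag{10}$$

In the **isothermal** case $B>0$ shows that $P$ increases strictly from negative values to $\Pi(T)$. For $T'<T$ there is thus one equilibrium, and it is unstable, as for plates [4].

In the **adiabatic** case the chamber follows an isentrope, on which
$$\frac{d\ln T}{d\ln a}=-\gamma,\qquad \gamma=\frac AC\in(0,1),\qquad \frac{dP}{da}=\frac T{a^2}\,(B-\gamma A).\tag{11}$$
Each isentrope is therefore defined for all $a>0$. Along it $T$ decreases and $x$ increases. If channels with $\mu=0$ are present, we assume that $C_r$ stays away from zero as $T\to0$.

To find the ends of an isentrope, let $S_1$ be the entropy of the modes with $n\ge1$. It is nondecreasing in $a$ along the isentrope, because $C_r\ge0$. Note also that $\omega_n/T=\sqrt{m^2+\pi^2n^2}/x$.

* As $a\to0$ we have $x\to0$. Otherwise $S_1$ would diverge, since $\nu$ has infinite mass.
* As $a\to\infty$ we have $T\to0$. Otherwise $S$ would diverge.
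* As $a\to\infty$ we have $x\to\infty$. Without channels at $\mu=0$, bounded $x$ would give $S_1\to0$. With such channels it would give bounded $S_1$, while $S-S_1\to-\infty$.

By (7), (8) and $P<\Pi(T)$, the pressure starts negative, becomes positive and tends to zero. We define $T_c$ by $\Pi(T_c)=\max P$. There are at least two equilibria for $T'<T_c$ and none for $T'>T_c$.

We can now complete statement (I). Take a simply connected $\Omega$ with lowest cutoff $\mu_1$, and let $C_r$ consist of the TM modes alone. Fix $x>1/2$ and let $T\to0$. Up to powers of $T$, the quantities $\Pi,A,C$ are of order $e^{-\mu_1/T}$. The function $B$ and the second term of (3) are of the smaller order $e^{-2x\mu_1/T}$. Hence $P>0$ and $B<A^2/C$ for small $T$. This state is a stable equilibrium for the value of $T'$ defined by (9), so the constant in (10) is optimal.

We turn to statement (II). Let $T_1$ be the temperature at which the isentrope crosses $x=1/2$.

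**Theorem.** *Assume one of the following conditions.*

(a) *$C_w\ge0$ and $3C_w+\theta C_w\ge0$ for $T\le T_1$.*

(b) *$C_r$ is nondecreasing, and all cutoffs satisfy $\mu\ge8T_1$.*

(c) *$\Omega$ is a bounded, simply connected Lipschitz domain, $C_r$ consists of the TM modes alone, and $S$ exceeds a constant depending on $\Omega$.*

*Then $P$ has exactly one stationary point on the isentrope, a nondegenerate maximum. For $T'<T_c$ there are exactly two equilibria. The one at smaller $a$ is unstable and the other is stable. They merge at $T'=T_c$.*

It suffices to show that every stationary point is a nondegenerate maximum, since two such points would have a minimum between them. At a stationary point we have
$$A=\gamma C,\qquad B=\gamma A,\qquad x>\tfrac12 ,\tag{12}$$
where the last relation follows from (7). There $d^2P/da^2=-TQ/a^3$, with $Q=(D-\gamma\theta)(A^2/C-B)$. Using $DC=\theta A$, we find
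$$Q=-DB+\gamma\,\theta B+\gamma\big[2DA-3\gamma\,\theta A+\gamma^2\theta C\big].\tag{13}$$
We have to prove $Q>0$.

*Condition (a).* We add multiples of the two vanishing combinations in (12):
$$R=Q-\gamma(1+2\gamma)(A-\gamma C)-2\gamma(1-\gamma)(B-\gamma A).$$
At the stationary point $R=Q$. With (5) we obtain
$$R=-DB+3\gamma\,\theta B+2\gamma^2B+\gamma(1-2\gamma^2)A+\gamma^2\big[(1+2\gamma)C-3\theta A\big]+\gamma^3\theta C .\tag{14}$$
For fixed $\gamma$ this is linear in the free energy. The multipliers have been chosen so that every channel contributes a positive amount, for all $0<\gamma<1$ and $x\ge1/2$. We verify this with Table 1.

The first row gives
$$\gamma^2\big[(1-\gamma)C_w+\gamma(3C_w+\theta C_w)\big]\ge0 .$$

The second row gives
$$R_b=\gamma\big[S_b-2\gamma\,\theta S_b+\gamma^2(\theta^2+2\theta-2)S_b\big].$$
By (A5) and (A6) of the Appendix,
$$R_b=\gamma\sum_k b_k\big[1-2\gamma(1+r)+\gamma^2(1+Y^2)\big]\ge\gamma\sum_kb_k\big(1-\gamma\sqrt{1+Y^2}\big)^2\ge0 .\tag{15}$$
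For $\gamma\le1/2$ we may instead drop the last term of $R_b$ and use (A7) with $\pi x/3>1/2$. This gives
$$2R_b\ge\gamma(1-2\gamma-m).\tag{16}$$

The third row gives, with argument $m$,
$$2R_0=2g\varphi+2\gamma^2\varphi-\gamma(1-2\gamma^2)\psi .\tag{17}$$

For the fourth row we use (A1), $\theta w_l=\sigma w_l$ and $\theta\sigma=2\sigma(1-\sigma)$. Its entries have the derivatives
$$
\begin{aligned}
DB&=-2g\varphi,\qquad \theta B=-2\sigma g\varphi,\\
\theta A&=-2\sigma^2g\varphi+\sigma(3-\sigma)(\varphi-\psi),\\
\theta C&=-2\sigma^3g\varphi+\sigma^2(7-5\sigma)\varphi-\sigma(6-7\sigma+3\sigma^2)\psi .
\end{aligned}
$$
Its contribution is therefore $R_l=2(1-\gamma\sigma)^3g\varphi+U\varphi+V\psi$, where
$$
\begin{aligned}
U&=\sigma\gamma(1-\gamma)(1-2\gamma)+\gamma^2(1-\sigma)\big[2-4\sigma-\gamma\sigma(4-5\sigma)\big],\\
V&=-\gamma(1-2\gamma^2)(1+\sigma)+2\gamma^2(1-\gamma)\sigma(3-\sigma)-\gamma^3\sigma(6-7\sigma+3\sigma^2).
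\end{aligned}
$$

The square bracket in $U$ is linear in $\gamma$ and is at least $-2\sigma$ at $\gamma=0$ and $\gamma=1$. The second term of $U$ is thus at least $-\gamma^2/2$. It follows that $U\ge-1/8$ for $\gamma\le1/2$, and $U\ge-3/4$ always.

The polynomial $\sigma(6-7\sigma+3\sigma^2)$ increases to the value $2$ at $\sigma=1$. Hence $V\ge-2\gamma(1-\gamma^2)$ if $2\gamma^2\le1$, and $V\ge-\gamma$ otherwise. In both cases $V\ge-1$.

Finally, $w_l\ge\pi$ implies $g>2$ and $\psi<\varphi/6$. Altogether, for $l\ge1$,
$$R_l\ge\big(\tfrac12-\tfrac18-\tfrac16\big)\varphi(w_l)>0\quad(\gamma\le\tfrac12),\qquad R_l>-\varphi(w_l)\quad(\gamma>\tfrac12).\tag{18}$$

It remains to add the terms, for which we distinguish three cases.

1. Let $\gamma\le1/2$ and $m\ge1$. Then $2g\ge2g(1)>1/2$ and $\varphi\ge\psi$, so $R_0>0$. The other terms are nonnegative by (15) and (18).

2. Let $\gamma\le1/2$ and $m\le1$. We add (16) and (17) and use $1-m-\psi=-g$ and $1-\varphi\le g$:
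$$2(R_b+R_0)\ge 2g\varphi-\gamma g-2\gamma^2(1-\varphi)\ge g\,(2\varphi-1)\ge0 .$$
The last step holds because $\varphi(1)>0.7$. The terms $R_l$ with $l\ge1$ are positive.

3. Let $\gamma>1/2$. Then $\gamma(1-2\gamma^2)\le1/4$, so $R_0\ge(g+\frac18)\varphi$. By (A4) this exceeds $\sum_{l\ge1}\varphi(w_l)$. With (15) and (18) the total is again positive.

Thus $Q=R>0$.

*Condition (b).* We have $(\gamma^2-3\gamma\eta)c_1\ge-\frac94\eta^2c_1$ for every mode, and $\langle\sum_n\eta^2c_1\rangle\le DA+2A$ by (5). Since $\theta C_r\ge0$, the square bracket in (13) is at least
$$-\tfrac14DA-\tfrac92A=-\tfrac{19}4A-\tfrac14(B+\theta B).$$
Using $\gamma A=B$, $\gamma<1$ and $\theta B\le0$, we obtain
$$Q\ge-DB+\tfrac34\theta B-5B=\frac12\Big\langle\sum_l\varphi(w_l)\big[2g(w_l)(1-\tfrac34\sigma)-5\big]\Big\rangle .$$
For $w\ge m\ge4$,
$$2g\,(1-\tfrac34\sigma)\ge\frac12\Big(1-\frac1w\Big)\Big(w+\frac{48}w\Big)\ge\tfrac34\sqrt{48}>5 .$$
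So $Q>0$ at every stationary point at which all channels have $a\mu\ge4$. Under (b) this is always the case, since $a>1/(2T_1)$ by (12).

*Condition (c).* Consider a sequence of stationary points, on any isentropes, with $T\to\infty$. By Table 1, Weyl's law and $x>1/2$,
$$A=\langle S_b\rangle+O(T^2),\qquad C=\langle\theta S_b\rangle+O(T^2),\qquad B=O(T^2).$$
Both bulk terms are of exact order $xT^2$. The relation $B=A^2/C$ therefore keeps $x$ bounded.

Along a subsequence $x$ converges. By Weyl's law the quantities $A,B,C,Q$, divided by $|\Omega|T^2$, then tend to their values for parallel plates at unit temperature. The limit is a stationary point for plates. These have $C_w=0$, so the limit of $Q/(|\Omega|T^2)$ is positive by (a).

Hence there is a $T_*$ such that $Q>0$ at all stationary points with $T\ge T_*$. The proof of (b) covers those with $a\ge4/\mu_1$. All remaining ones have $S<S(4/\mu_1,T_*)$. This completes the proof. ∎

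We add some examples and orders of magnitude. For plates the theorem confirms the count of [4] on the whole isentrope. The number $0.68542$ computed there is $T_c/T(a=0)$. A massive scalar field with Neumann conditions has $C_r=\langle c_0\rangle$ and satisfies (a) for every cross section.

For an electromagnetic piston with simply connected $\Omega$, condition (a) holds if the end faces have a nondecreasing heat capacity with
$$C_{\rm faces}\ge\frac12\sum_{\rm TE}\Big(c_0(y)+\frac13c_1(y)\Big)\qquad(T\le T_1).\tag{19}$$
The right side is at most a constant times $T^2$. For a wide tube it approaches $5\zeta(3)|\Omega|T^2/2\pi$. At $18^\circ$C this is about one $k_B$ per $65\ \mu{\rm m}^2$, far below the heat capacity of a metal film. At the same temperature, (10) excludes equilibria below $3.9\ \mu$m for every shape of the tube.

## 4. Several stable equilibria

To prove statement (III), we take $C_r=\alpha\langle c_0(y)\rangle$. Condition (a) holds for $\alpha\ge1/2$. For any $0\le\alpha<1/2$ and any integer $J\ge1$ we shall construct a spectrum with at least $J$ stable equilibria.

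We fix $q>1$, take a large integer $L$, and put
$$\Lambda=L^{1/8},\qquad \ell=(\tfrac12-\alpha)\sqrt{2\pi/L},\qquad \varepsilon=L\ell/\Lambda .$$
Since $\alpha<1/2$, $\varepsilon$ is a positive multiple of $L^{3/8}$. The spectrum consists of

* $\lfloor L/((\Lambda-\ell)\Pi_L(1))\rfloor$ heavy channels with $\mu=L$;
* $2L$ light channels with $\mu=L^{-2}$;
* $\lfloor8\varepsilon q^{-j}\rfloor$ light channels with $\mu=q^{-j}/\Lambda$, for each $j=0,\dots,J$.

We follow the isentrope through $(a,T)=(\Lambda,1)$ for $a=\Lambda u$, $1\le u\le q^J$. By (11), $q^{-J}\le T\le1$ and $x\ge\Lambda$. All estimates below are uniform in $u$ as $L\to\infty$.

For the heavy channels the terms $f(2w_l)$ in (1) are $O(e^{-\Lambda L})$, which is negligible against $e^{-L/T}$. Equation (2) gives
$$\Pi_L=T\sqrt{LT/2\pi}\;e^{-L/T}\,\big(1+O(1/L)\big).$$
By (1), their total entropy and pressure are therefore related by
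$$S_h=\frac L{T^2}\,P_h\,\Big(a-\frac{\ell}{\sqrt T}\Big)\big(1+O(1/L)\big).\tag{20}$$
At $u=1$ we have $S_h=L^2(1+O(1/L))$.

There are $O(L)$ light channels, and each contributes $O(\Lambda)$ to $A$ and $C$. Their entropy thus changes by $O(L\Lambda)$, so that $S_h=L^2(1+O(\Lambda/L))$ throughout. The factor $e^{-L/T}$ in (20) then forces $T=1+O(1/L)$, and (20) yields
$$aP_h=L+\varepsilon/u+O(\Lambda).$$

By (3), a light channel contributes $a\Pi_\mu(1)-\frac12\psi(a\mu)+O(\Lambda/L)$ to $aP$. We choose $T'$ so that $\Pi(T')=\sum_{\rm light}\Pi_\mu(1)$. The terms of order $L$ cancel, and $\Lambda/\varepsilon\to0$. Hence
$$\frac{au}{\varepsilon}\big[P-\Pi(T')\big]\longrightarrow H(u)=1-4\sum_{j=0}^J\frac u{q^j}\,\psi\Big(\frac u{q^j}\Big).\tag{21}$$

At $u=q^j$ we have $H\le1-8/(e^2-1)<0$. At $u=q^{j+1/2}$ we have $H>0$ if $q$ is large, because $z\psi(z)$ tends to zero for $z\to0$ and for $z\to\infty$. For large $L$ the net force therefore passes from positive to negative values in each of the $J$ intervals $q^{j+1/2}<u<q^{j+1}$. It is analytic in $a$, so each interval contains a stable equilibrium.

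These finitely many strict signs survive small changes of the cutoffs. They also survive the addition of infinitely many channels with $\mu_k^2\ge\lambda k$, $k=1,2,\dots$, for large $\lambda$. Indeed, the contributions of such channels to $\Pi,P,A,C$ tend to zero uniformly on compact sets of $(a,T)$ as $\lambda\to\infty$. The fraction $1/2$ in (6) is thus sharp.

For $\alpha=0$ the channels of the construction have no mode $n=0$ and can be taken as TE channels. Appendix B provides a simply connected polygon with these TE cutoffs, to any accuracy, and with all other cutoffs as high as required. The perfectly conducting piston with this cross section has at least $J$ stable equilibria on one isentrope, at one outer temperature.

## 5. Conclusions and outlook

In section 2 we expressed the stability of a Casimir piston through three second derivatives of the free energy. Their behaviour at the self-dual point $2aT=1$ gave a lower bound on the equilibrium distance, which holds for every cross section and is optimal.

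In section 3 we showed that the pair of adiabatic equilibria found in [4] is the complete set for plates. The same is true for any simply connected cross section whose end faces satisfy (19). If the faces have no heat capacity, it is true at low and at high entropy.

In section 4 we found that some such condition is needed. The examples have an enormous number of nearly degenerate channels and are not meant as experimental proposals.

We have assumed ideal mirrors and a chamber that stays in internal thermal equilibrium. We have not decided whether a convex cross section with ideal faces can have more than one stable equilibrium at intermediate entropies.

## A. Appendix: auxiliary functions

Direct calculation gives
$$w\psi'=\psi-\varphi,\qquad w\varphi'=-2g\varphi,\qquad wg'=1+g-\varphi,\qquad \psi=1+g-w .\tag{A1}$$
We also have
$$\varphi=\prod_{n\ge1}\Big(1+\frac{w^2}{\pi^2n^2}\Big)^{-2},\qquad g=\sum_{n\ge1}\frac{2w^2}{w^2+\pi^2n^2},\qquad \frac\varphi\psi=\frac{2w}{1-e^{-2w}}\ge\max(1,2w).\tag{A2}$$
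Since $g/w^2$ decreases, $wg'\le2g$. By (A1) this means
$$1-\varphi\le g .\tag{A3}$$

For $x\ge1/2$ we have $w_l^2\ge m^2+\pi^2l^2$, and we claim
$$\sum_{l\ge1}\varphi(w_l)<\big(g(m)+\tfrac18\big)\varphi(m).\tag{A4}$$

Let first $m\le2$. The left side is at most $\sum_{l\ge1}\varphi(\pi l)<0.08$. From $g(2)>1$ we get $g\ge m^2/4$. The function $1/\varphi$ is convex in $m^2$ and $1/\varphi(2)<5$, so $1/\varphi\le1+m^2$. The right side is therefore at least $1/8$.

For $m\ge2$ we keep only the first factor of the product in (A2) and obtain
$$\sum_{l\ge1}\frac{\varphi(w_l)}{\varphi(m)}\le\int_0^\infty\Big(1+\frac{\pi^2t^2}{\pi^2+m^2}\Big)^{-2}dt=\frac{\sqrt{\pi^2+m^2}}4<m-\frac78<g(m)+\frac18 .$$

By (2), the bulk entropy is $S_b=\sum_{k\ge1}b_k$ with $b_k=xY^2K_2(Y)/(\pi k^2)$ and $Y=ky$. Put $r=YK_1(Y)/K_2(Y)$. The Bessel recurrences give $\theta b_k=(1+r)b_k$ and $\theta(rb_k)=(Y^2-3r)b_k$. Hence
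$$\theta b_k=(1+r)b_k,\qquad(\theta^2+2\theta-2)b_k=(1+Y^2)b_k .\tag{A5}$$
The Schwarz inequality for $K_s(Y)=\frac12\int_{-\infty}^\infty e^{st-Y\cosh t}dt$ gives $K_1^2\le K_0K_2$. With $K_0=K_2-2K_1/Y$ this becomes
$$(1+r)^2\le1+Y^2 .\tag{A6}$$

From the integral in (2) we also obtain
$$\theta S_b=\frac a\pi\int_0^\infty c_0\big(\sqrt{\mu^2+p^2}/T\big)\,dp,\qquad S_b=\frac a\pi\int_\mu^\infty\sqrt{1-\mu^2/\omega^2}\;c_0(\omega/T)\,d\omega .$$
The function $c_0$ decreases from $1$ and has integral $\pi^2/3$. Moreover $1+\int_1^\infty(1-\sqrt{1-t^{-2}})\,dt=\pi/2$. Therefore
$$\theta S_b\le\frac{\pi x}3,\qquad S_b\ge\frac{\pi x}3-\frac m2 .\tag{A7}$$

## B. Appendix: a polygon with prescribed cutoffs

Approximating a graph by rooms and thin passages is a known device [14]. We give the argument because we also need a bound on the higher eigenvalues.

Let $\mu_1,\dots,\mu_N>0$ be given. Take a square room of large area $W$. Attach $N$ unit squares to one of its sides by passages of length $1$ and width $\delta\mu_j^2$. Let $0=\lambda_0<\lambda_1\le\dots$ be the Neumann eigenvalues of this polygon. For a function $v\in H^1$ with room averages $v_0,\dots,v_N$, put
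$$E=\int|\nabla v|^2,\qquad E_0=\sum_{j=1}^N\mu_j^2(v_j-v_0)^2,\qquad I_0=Wv_0^2+\sum_{j=1}^Nv_j^2 .$$

The trace map from $H^1$ of a room to $L^4$ of its boundary is bounded. The average of $v$ over the mouth of a passage thus differs from the adjacent room average by $O(\delta^{-1/4})\sqrt E$. A passage contributes to $E$ at least its width times the squared difference of any two of its transverse averages. With Poincaré's inequality in each rectangle, we obtain for $\delta\to0$
$$\delta E_0\le\big(1+O(\delta^{1/4})\big)E,\qquad \int v^2\le\big(1+O(\delta)\big)I_0+O(1)\,E .$$
Conversely, functions that are constant in the rooms and linear in the passages have $E=\delta E_0$ and $\int v^2\ge I_0$.

By the min–max principle, $\lambda_k/\delta$ tends for $k\le N$ to the $k$-th eigenvalue of $E_0$ relative to $I_0$, and $\lambda_{N+1}$ stays away from zero. For $W\to\infty$ the limiting eigenvalues tend to $0,\mu_1^2,\dots,\mu_N^2$.

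Neumann bracketing with the $2N+1$ rectangles now gives $\lambda_k\ge bk$ for $k>N$, with $b>0$ independent of $\delta$. The Dirichlet eigenvalues obey such a bound for all $k\ge1$, since the polygon lies in a fixed square.

Finally we shrink the polygon by the factor $\sqrt\delta$, which divides all eigenvalues by $\delta$. Taking first $W$ large and then $\delta$ small gives the spectrum needed in section 4.
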